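\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\mathbf k}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\CA}{\mathcal C_A}
\newcommand{\RR}{\mathcal R}
\newcommand{\Bcom}{(B\text{-}\mathrm{com})}
\newcommand{\Bred}{B_{\mathrm{red}}}
\newcommand{\fw}{\mathrm{fw}}
\newcommand{\Lo}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title{Unbounded DG complexes and comodules over the simplicial bar complex}
\author{Claude}
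\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction and conventions}

\subsection{Introduction}
In \cite{T}, Terasoma associated two DG categories with an augmented
differential graded algebra (DGA) $A$ over a field $\kk$. The first,
$K\CA$, consists of DG complexes. These are one-sided twisted complexes
of free $A$-modules as in \cite{BK}, allowed to be infinite in both
directions. The second consists of comodules over the simplicial bar
complex $B$. Section 6 of \cite{T} announces that the two are homotopy
equivalent. The result proved there \cite[Theorem 6.4]{T} is a homotopy
equivalence
\[
K^b\CA\simeq\Bcom^{\mathrm{red},b},
\]
which carries two restrictions. The objects are bounded, and the
morphisms are computed over Chen's reduced bar complex $\Bred$ instead
of $B$.

Related correspondences are known in Koszul duality.
Lef\`evre-Hasegawa \cite{L} and Positselski \cite[Theorem 6.3]{Po}
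identify the derived category $D(A)$ with the coderived category of
$\Bred$. Their theorem concerns neither $K\CA$ nor $B$, and its weak
equivalences of comodules are finer than quasi-isomorphisms. Pridham
\cite{Pr1} shows that the ordinary derived category of comodules over a
bar construction is the quotient of $D(A)$ by the modules with acyclic
fiber. He obtains an equivalence when there are no such nonzero
modules, and in \cite{Pr2} an equivalence on bounded below objects for
connected algebras. For commutative algebras, a standard sufficient
condition for the convergence of cobar constructions is descendability
\cite{M}.

In this paper we remove both restrictions from Terasoma's theorem, for
every augmented DGA. We prove that the whole of $K\CA$ is homotopy
equivalent to a DG category of complete $B$-comodules whose morphisms
are cochains over $B$ itself (Theorem \ref{main}(1)). The point is the
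choice of totalization of these cochains. The direct sum never gives an
equivalence. We use the part of the direct product on which the number
of letters from the augmentation ideal $I$ is bounded.

One would like to use the full direct product, since it is invariant
under quasi-isomorphisms of coalgebras. This is not possible in general,
and we determine exactly when it is: the cohomology of the derived
powers of $I$ must form a pro-zero tower (Theorem \ref{main}(2)). We
also give necessary and sufficient conditions, in terms of finite DG
complexes, for Terasoma's correspondence to hold in the ordinary derived
category of $B$-comodules, and for it to extend to an equivalence with
$D(A)$ (Theorem \ref{derived}). The last condition is a DG form of the
T-nilpotence of Bass \cite{Ba}.

Finally we show that the pro-zero condition is strictly weaker than
descendability. We construct a simply connected commutative DGA of
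finite type which satisfies it, but has a nonzero module with acyclic
fiber (Theorem \ref{example}). Over $\mathbf Q$ this gives a space of
infinite Lusternik--Schnirelmann category whose Milnor--Moore spectral
sequence satisfies both of Ginsburg's restrictions \cite{G} for a space
of category two. F\'elix, Halperin and Thomas \cite{FHT} had shown that
the restriction on the $E_\infty$-term does not bound the category. Here
we need to control the differentials as well.

\subsection{Conventions}
Complexes are $\ZZ$-graded and may be unbounded. Unadorned $\otimes$ and
$\Hom$ are taken over $\kk$. We use the Koszul sign rule and suppress
the signs that come from moving shifts. Throughout, $A$ is a unital
associative DGA with augmentation $\epsilon:A\to\kk$, and
$I=\ker\epsilon$. Modules and comodules are left DG ones unless stated
otherwise. A DG functor is a \emph{homotopy equivalence} if it is
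essentially surjective and induces quasi-isomorphisms on all complexes
of morphisms.

The \emph{fiber} of a module $Y$ is $\omega Y=\kk\Lo_AY$. A morphism $f$
of $D(A)$ is \emph{$\omega$-null} if $\omega f=0$, that is, if $\omega f$
vanishes on cohomology. A module is \emph{trivial} if it is isomorphic
in $D(A)$ to one killed by $I$. By adjunction, $f:X\to Y$ is
$\omega$-null if and only if its composite with $Y\to\omega Y$ is zero.
Its composite with any map from $Y$ to a trivial module is then zero.
Put $I_0=A$ and $I_{n+1}=I\Lo_AI_n$. There are triangles
\begin{equation}\label{tower}
I_{n+1}\to I_n\to\omega I_n ,
\end{equation}
so the maps $I_{n+1}\to I_n$ are $\omega$-null. A tower $(G_n)$ of graded
vector spaces is \emph{pro-zero} if for each $m$ there is $n\geq m$ such
that $G_n\to G_m$ vanishes in all degrees.

We often use the following fact. For exhaustive and complete
filtrations, a filtered map which is a quasi-isomorphism on the graded
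pieces is a quasi-isomorphism. This includes exhaustive increasing
filtrations which start from zero.

\section{DG complexes and the simplicial bar complex}

\subsection{DG complexes}
We identify $\Hom(U,A\otimes V)$ with $\Hom_A(A\otimes U,A\otimes V)$ and
write $\partial$ for its differential.

\begin{definition}[{\cite[\S2.2]{T}}]
A \emph{DG complex} $M$ is a family of complexes $M_i$ $(i\in\ZZ)$ with
maps $d_{ij}:M_j\to A\otimes M_i$ $(i>j)$ of degree one such that
\[
\partial d_{ij}+\sum_{i>p>j}d_{ip}\circ d_{pj}=0 .
\]
The DG complexes form a DG category $K\CA$, with
\[
\Hom_{K\CA}(M,N)=\varinjlim_a\prod_{r-q\geq-a}\Hom(M_q,A\otimes N_r).
\]
Composition is multiplication of matrices, and the differential is
$\partial$ plus the graded commutator with $(d_{ij})$.
\end{definition}

Our $M_i$ is $M^ie^{-i}$ in \cite{T}. We call $M$ \emph{bounded} if almost
all $M_i$ vanish, and \emph{finite} if $\bigoplus M_i$ has finite
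dimension. A bounded DG complex has a total module
$A\otimes\bigoplus M_i$, which is semi-free. In this way the homotopy
category $H^0K^b\CA$ of bounded DG complexes is a full subcategory of
$D(A)$.

\subsection{Weights on the simplicial bar complex}
The simplicial bar complex is
\[
B=\bigoplus_{n\geq0}\ \bigoplus_{\alpha=(\alpha_0<\dots<\alpha_n)}
A[1]^{\otimes n}\qquad(\alpha_i\in\ZZ),
\]
with elements written $[x_1|\cdots|x_n]_\alpha$. Its differential is the
inner one plus the signed sum of the faces. The $i$-th face deletes
$\alpha_i$. It multiplies $x_i$ by $x_{i+1}$ if $0<i<n$, and applies
$\epsilon$ to $x_1$ or $x_n$ if $i=0$ or $i=n$. The coproduct is
\[
\Delta[x_1|\cdots|x_n]_\alpha=\sum_{i=0}^n
[x_1|\cdots|x_i]_{\alpha_0,\dots,\alpha_i}\otimes
[x_{i+1}|\cdots|x_n]_{\alpha_i,\dots,\alpha_n}.
\]
The reduced bar complex is $\Bred=\bigoplus_lI[1]^{\otimes l}$. Forgetting
$\alpha$ and replacing each $x_i$ by $x_i-\epsilon(x_i)$ defines a map of
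DG coalgebras $\pi:B\to\Bred$. We write $\tau$ for the canonical twisting
cochain $\Bred\to A$, and also for its composite with $\pi$.

Since $A=\kk\oplus I$, the space $B$ is spanned by tensors in which each
entry equals $1$ or lies in $I$. The \emph{weight} of such a tensor is its
number of entries in $I$. The summand $I[1]^{\otimes l}$ of $\Bred$ has
weight $l$, and weights add in tensor products. The coproducts and $\pi$
preserve weight. The differentials are sums of a part which preserves
weight and a part which lowers it by one. We write $W_l$ for the
subcomplex of weights $\leq l$, and $X(l)=W_lX/W_{l-1}X$.

The next lemma is essentially contained in the proof of
\cite[Theorem 5.2]{T}.

\begin{lemma}\label{weight}
Each map $\pi:B(l)\to\Bred(l)$ is a quasi-isomorphism. Hence so is
$\pi:B\to\Bred$.
\end{lemma}

\begin{proof}
The $l$ entries in $I$ cut $\alpha$ into nonempty blocks
$\sigma_0,\dots,\sigma_l$. A face survives in $B(l)$ exactly when it
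deletes an index from a block with at least two elements. So
$B(l)\cong I[1]^{\otimes l}\otimes K_l$, where $K_l$ is defined as
follows. Let $\Sigma$ be the chain complex of the simplex with vertex set
$\ZZ$. Then $K_l\subset\Sigma^{\otimes(l+1)}$ is spanned by the
$\sigma_0\otimes\dots\otimes\sigma_l$ with
$\max\sigma_{i-1}<\min\sigma_i$. The map $\pi$ is induced by the
augmentation $K_l\to\kk$.

Let $K_l^{>N}$ be the subcomplex in which all vertices exceed $N$. We
show by induction on $l$ that $K_l^{>N}\to\kk$ is a quasi-isomorphism for
all $N$. For $l=0$ it is the augmentation of a simplex. For $l>0$, apply
the augmentation to $\sigma_1,\dots,\sigma_l$ to get a map
$K_l^{>N}\to K_0^{>N}$, and filter by the dimension of $\sigma_0$. The
graded pieces are sums of shifts of the quasi-isomorphisms
$K_{l-1}^{>\max\sigma_0}\to\kk$. This completes the induction. Now take
the union over $N$.
\end{proof}

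\section{Complete comodules and the DG category $K\CA$}

\subsection{Definition of complete comodules}
For a $B$-comodule $N$, the components of the coaction along the
elements $[\,]_i$ are orthogonal projectors. They give a canonical
decomposition $N=\bigoplus N_i$ of graded spaces, and $N$ is
\emph{bounded} if almost all $N_i$ vanish.

We use the bijection of \cite[\S6.2]{T} between bounded DG complexes and
bounded comodules. It sends $M$ to $\bigoplus M_i$ with differential
$d+\sum(\epsilon\otimes1)d_{ij}$. The $\alpha$-component of the coaction
is the iterate
\[
M_{\alpha_0}\to A\otimes M_{\alpha_1}\to\dots\to
A^{\otimes n}\otimes M_{\alpha_n}
\]
of the maps $d_{ij}$. The twisted tensor product
$A\otimes_\tau\bigoplus M_i$ is the total module of $M$, because the
twisting adds $d_{ij}-(\epsilon\otimes1)d_{ij}$ to the differential.

\begin{definition}
A \emph{complete $B$-comodule} is a family of graded spaces $N_i$
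$(i\in\ZZ)$ with maps $N_j\to N_i$ of degree one and
$\Delta_{ij}:N_j\to B\otimes N_i$ of degree zero, for $i\geq j$. We
require that for all $a\leq b$ these maps make
$\bigoplus_{a\leq i\leq b}N_i$ a comodule whose canonical decomposition
is the given one.
\end{definition}

The equation of a DG complex for a pair $i>j$ involves only indices in
$[j,i]$. So the above bijection extends to a bijection between all DG
complexes and all complete comodules. Note that $\Delta_{ij}$ has weight
at most $i-j$.

\begin{definition}
Let $M,N$ be complete $B$-comodules and let $C$ be $B$ or $\Bred$. In the
second case we compose the coactions with $\pi$.
\begin{enumerate}
\item Put
\[
\Hom^\Pi_C(M,N)=\varinjlim_a\prod_{r-q\geq-a}\ \prod_{n\geq0}
\Hom(M_q,C^{\otimes n}\otimes N_r)[-n],
\]
and write $f^{(n)}_{rq}$ for the components of an element $f$. As in
\cite[Definition 6.1]{T}, the differential is the total differential
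formed from the inner one and
\begin{align*}
d_Hf^{(n)}={}&(-1)^{n+1}(1\otimes f^{(n)})\Delta_M
+(1^{\otimes n}\otimes\Delta_N)f^{(n)}\\
&+\sum_{i=1}^n(-1)^{n-i+1}
(1^{\otimes(i-1)}\otimes\Delta\otimes1^{\otimes(n-i)}\otimes1_N)f^{(n)}.
\end{align*}
The composite of $f^{(i)}$ and $g^{(j)}$ is
$(1^{\otimes j}\otimes f^{(i)})g^{(j)}$.
\item We say that $f$ has \emph{finite weight} if for each pair $(q,r)$
there is an $l$ such that
$f_{rq}^{(n)}(M_q)\subset W_l(C^{\otimes n})\otimes N_r$ for all $n$.
These elements form $\Hom^\fw_C(M,N)$.
\end{enumerate}
\end{definition}

Each matrix entry of a differential or a composite involves finitely
many entries of its arguments. So the operations are well defined, and
they preserve finite weight. Taking $C=B$ we obtain DG categories
\[
\Bcom^\fw\subset\Bcom^\Pi ,
\]
both having all complete $B$-comodules as objects.

\begin{theorem}[Main Theorem]\label{main}
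Let $A$ be any augmented DGA over $\kk$.
\begin{enumerate}
\item The bijection on objects extends to a homotopy equivalence
\[
\psi:\Bcom^\fw\to K\CA .
\]
\item The following conditions are equivalent.
\begin{enumerate}
\item The inclusion $\Bcom^\fw\to\Bcom^\Pi$ is a homotopy equivalence.
\item Its restriction to bounded comodules is a homotopy equivalence.
\item The tower $H^*(I_n)$ is pro-zero.
\end{enumerate}
When they hold, $K\CA$ is homotopy equivalent to $\Bcom^\Pi$.
\end{enumerate}
\end{theorem}

\subsection{The functor $\psi$ on morphisms}
Let $\mu$ denote iterated multiplication in $A$. Following
\cite[\S6.3]{T}, put
\[
\psi(f)_{rq}=\sum_{n\geq0}(\mu\tau^{\otimes n}\otimes1)f^{(n)}_{rq}.
\]
Since $\tau^{\otimes n}$ vanishes in weights less than $n$, the sum is
finite when $f$ has finite weight.

This is a DG functor. Indeed, let $\Omega^+$ be the tensor algebra on
$C[-1]$, with the cobar differential formed without regard to the counit.
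The above differential and composite are those of $\Omega^+$-linear maps
between the twisted modules $\Omega^+\otimes M$. The twisting cochain
gives a DGA map $\Omega^+\to A$, and $\psi$ is extension of scalars along
it. This proves the required identities for bounded comodules and finite
sums of cochains. In general, each matrix entry of an identity involves
finitely many indices and, by finite weight, finitely many $n$.

\begin{proof}[Proof of Theorem \ref{main}(1)]
\emph{Step 1.} In each of the complexes $\Hom_{K\CA}$, $\Hom_C^\fw$ and
$\Hom_C^\Pi$, let $F^p$ consist of the matrices supported on $r-q\geq p$.
This is an exhaustive filtration by subcomplexes. It is complete, since
finite weight is a condition on each entry separately. Its $p$-th graded
piece is the product over $q$ of the complexes of morphisms from $M_q$ to
$N_{q+p}$, each regarded as an object with a single index. So we may
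assume that $M$ and $N$ are complexes $U$ and $V$ placed at single
indices.

\emph{Step 2.} The coactions now have weight zero. Hence
$\Hom^\fw_C(U,V)$ has an exhaustive increasing filtration by weight, with
graded pieces
\begin{equation}\label{piece}
\prod_{n\geq0}\Hom\bigl(U,C^{\otimes n}(l)\otimes V\bigr)[-n]
\qquad(l\geq0).
\end{equation}
By Lemma \ref{weight}, $B^{\otimes n}(l)\to\Bred^{\otimes n}(l)$ is a
quasi-isomorphism for each $n$. The filtration of \eqref{piece} by $n$ is
complete, so $\pi$ induces a quasi-isomorphism on \eqref{piece}. Therefore
$\Hom_B^\fw(U,V)\to\Hom_{\Bred}^\fw(U,V)$ is a quasi-isomorphism. The map
$\psi$ factors through it, so we may take $C=\Bred$.

\emph{Step 3.} We have
$\Bred^{\otimes n}(l)=I[1]^{\otimes l}\otimes Q_l^n$, where $Q_l^n$ has as
a basis the sequences $(l_1,\dots,l_n)$ of nonnegative integers with sum
$l$. The differential $d_H$ acts only on the factor $Q_l^\bullet$. It makes
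$Q_l^\bullet$ the dual of the part of polynomial degree $l$ in the
unnormalized bar complex of $\kk[x]$, which computes
$\Tor^{\kk[x]}(\kk,\kk)$. Thus $Q_l^\bullet$ is contractible for $l\geq2$,
and for $l=0,1$ the projection to $Q_l^l[-l]=\kk[-l]$ is a homotopy
equivalence. The homotopies commute with the inner differentials and
extend to the products \eqref{piece}.

So \eqref{piece} is acyclic for $l\geq2$. For $l=0$ and $l=1$, the map
$\psi$ sends it quasi-isomorphically to $\Hom(U,V)$ and
$\Hom(U,I\otimes V)$ respectively. These are the graded pieces of
$\Hom(U,A\otimes V)$ for the filtration $W_0A=\kk$, $W_1A=A$. Hence $\psi$
is a quasi-isomorphism.
\end{proof}

\begin{remark}
With the direct sum over $n$ and $C=B$, the functor $\psi$ is never a
homotopy equivalence, even on bounded objects. Replacing $x-\epsilon(x)$
by $-\epsilon(x)$ in the definition of $\tau$ gives another twisting
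cochain $B\to\kk$. Extension of scalars along it is a DG functor on finite
sums of cochains. It sends $M$ to $\bigoplus M_i$ with the inner
differentials only. The DG complex $\kk\xrightarrow{1}\kk$ is contractible
in $K^b\CA$, but its image under this functor is not acyclic.
\end{remark}

\subsection{Comparison to the direct product}
The following lemma is a form of Emmanouil's characterization of the
Mittag-Leffler condition \cite{E}.

\begin{lemma}\label{prozero}
A tower $(G_n)$ of graded vector spaces is pro-zero if and only if
$\varprojlim$ and $\varprojlim^1$ of $(G_n\otimes V)$ vanish in each
degree, for every graded vector space $V$.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency take $V$ of countably infinite
dimension in each degree, and forget the grading of $G_n$. The degree zero
part of $G_n\otimes V$ is $\bigoplus_{j\geq0}G_ne_j$. Writing $\iota$ for
the transition maps, the hypothesis says that
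$\beta(x)_n=x_n-\iota x_{n+1}$ is a bijection of
$\prod_n\bigoplus_jG_ne_j$. In particular $\beta$ is injective on each
$\prod_nG_ne_j$.

Suppose that for some $m$ and all $j\geq m$ there is $g_j\in G_j$ with
$\iota^{j-m}g_j\neq0$. Put $g_j=0$ for $j<m$, and solve
$\beta(x)=(g_ne_n)_n$. By injectivity, the coefficient of $e_j$ in $x_n$
is $\iota^{j-n}g_j$ for $n\leq j$ and zero for $n>j$. Then $x_m$ has
infinitely many nonzero coefficients, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By Step 1 above, each of (a) and (b) says that
$\Hom^\fw_B(U,V)\to\Hom^\Pi_B(U,V)$ is a quasi-isomorphism for all
complexes $U,V$ placed at single indices. We may replace $B$ by $\Bred$.
On the left this is Step 2. On the right it follows from Lemma
\ref{weight} by filtering by $n$.

Both sides are now totalizations of the cosimplicial complex
$n\mapsto\Hom(U,\Bred^{\otimes n}\otimes V)$. We may pass to normalized
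cochains, since the homotopies in the normalization theorem are built from
cofaces and codegeneracies and so preserve weight. Let $\Omega$ be the
usual reduced cobar algebra of $\Bred$, and $\mathfrak m$ its augmentation
ideal. On normalized cochains our map is the composite
\[
\varinjlim_l\Hom(U,W_l\Omega\otimes V)\to\Hom(U,\Omega\otimes V)\to
\Hom\bigl(U,\varprojlim_n(\Omega/\mathfrak m^n\otimes V)\bigr).
\]
For $U=V=\kk$, Step 3 gives the classical fact that $\Omega\to A$ is a
quasi-isomorphism. Hence for all $U,V$ the first two terms map
quasi-isomorphically to $\Hom(U,A\otimes V)$, and the first arrow is a
quasi-isomorphism. The second arrow is one for all $U$ if and only if the
homotopy limit of $(\mathfrak m^n\otimes V)$ is acyclic. By the Milnor
sequence and Lemma \ref{prozero}, this holds for all $V$ if and only if
$H^*(\mathfrak m^n)$ is pro-zero.

Finally, $\mathfrak m$ is a semi-free $\Omega$-module, as one sees by
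filtering its generators by weight. Since $\Omega$ is a tensor algebra,
$\mathfrak m^n$ is the $n$-th tensor power of $\mathfrak m$ over $\Omega$.
So $\Omega\to A$ identifies the towers $H^*(\mathfrak m^n)$ and
$H^*(I_n)$.
\end{proof}

\section{The derived category of $B$-comodules}

\subsection{Null sequences}
Let $D(B)$ be the homotopy category of ordinary $B$-comodules modulo the
acyclic ones. The twisting cochain gives adjoint DG functors
\[
LN=A\otimes_\tau N,\qquad RY=B\otimes_\tau Y
\]
between comodules and modules \cite[\S6.2]{Po}. Let
$\mathcal N\subset D(A)$ consist of the modules with acyclic fiber. The
next proposition is Pridham's theorem \cite{Pr1} in the case of the
simplicial bar complex. We include the short proof.

\begin{proposition}\label{quotient}
The functor $R$ induces an equivalence $D(A)/\mathcal N\simeq D(B)$ with
inverse $L$. In particular it sends a bounded DG complex to the
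corresponding comodule, up to isomorphism.
\end{proposition}

\begin{proof}
By Lemma \ref{weight} and the weight filtration, $RY$ is quasi-isomorphic
to the bar complex $\Bred\otimes_\tau Y$, which computes $\omega Y$.
Filter a comodule $N$ by the inverse images of $W_l\Bred\otimes N$ under
the coaction. The twisting term lowers this filtration, so $LN$ is
semi-free and $\omega LN=N$. Thus $L$ and $R$ descend to the two
quotients.

The quasi-isomorphism $RLN\to\kk\otimes_ALN=N$ is left inverse to the
unit, so the unit is a quasi-isomorphism. By the triangle identity, $R$
sends the counit to a quasi-isomorphism. So the cone of the counit lies in
$\mathcal N$.
\end{proof}

\begin{definition}
A \emph{null sequence} is a sequence $P_0\to P_1\to P_2\to\cdots$ of
$\omega$-null morphisms of $D(A)$ between finite DG complexes.
\end{definition}

\begin{theorem}\label{derived}
\begin{enumerate}
\item The functor $R:H^0K^b\CA\to D(B)$ is fully faithful if and only if
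for every null sequence there is an $n$ such that
$\Ext^*_A(P_n,A)\to\Ext_A^*(P_0,A)$ is zero. This holds if $H^*(I_n)$ is
pro-zero.
\item The functor $R:D(A)\to D(B)$ is an equivalence if and only if for
every null sequence there is an $n$ such that $P_0\to P_n$ is zero.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{derived}}
A semi-free module $Y$ has a well-ordered basis such that the differential
of each basis element involves only earlier ones. A \emph{cell submodule}
is a DG submodule spanned by part of this basis. The module $Y$ is the
directed union of its finite cell submodules, and these are finite DG
complexes. We make two observations.
\begin{enumerate}
\item[(i)] The telescope of a null sequence lies in $\mathcal N$.
\item[(ii)] If $Y\in\mathcal N$ is semi-free, each finite cell submodule
$P_0$ begins a null sequence $P_0\subset P_1\subset\cdots$ of finite cell
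submodules.
\end{enumerate}
Both follow because $H^*\omega$ commutes with telescopes and directed
unions. For (ii) one also uses that $H^*(\omega P_n)$ has finite
dimension.

We first prove (2). By Proposition \ref{quotient}, $R$ is an equivalence
if and only if $\mathcal N=0$. If $\mathcal N=0$, then (i) gives
$\varinjlim\Hom_{D(A)}(P_0,P_n)=0$, so some $P_0\to P_n$ is zero.
Conversely, assume the condition and let $Y\in\mathcal N$ be semi-free. By
(ii), $H^*(P_0)\to H^*(Y)$ is zero for each finite cell submodule $P_0$.
Hence $Y$ is acyclic.

For (1), we claim that full faithfulness is equivalent to
\begin{equation}\label{local}
\Ext^*_A(Y,A\otimes V)=0\quad\text{for all $Y\in\mathcal N$ and all
graded spaces $V$.}
\end{equation}
Bounded DG complexes are finite extensions of modules $A\otimes V$. So
\eqref{local} makes them right orthogonal to $\mathcal N$, and the quotient
functor is then fully faithful on them. Conversely, assume full
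faithfulness. Consider the modules $Y$ for which the quotient functor is
bijective on morphisms from $Y$ to every $A\otimes V$. They form a
triangulated subcategory containing $A$. It is closed under direct sums,
because the quotient functor preserves them \cite[Corollary 3.2.11]{N}. So
it is all of $D(A)$, and \eqref{local} follows.

Apply \eqref{local} to the telescope of a null sequence. By the Milnor
sequence, $\varprojlim$ and $\varprojlim^1$ of $\Ext_A^*(P_n,A)\otimes V$
vanish for all $V$. Lemma \ref{prozero} gives the condition in (1).

Conversely, assume that condition. Applying it to tails, we see that
$\Ext_A^*(P_n,A)$ is pro-zero for every null sequence. So for a union
$Z=\bigcup P_n$ as in (ii), the complex
\[
\Hom_A(Z,A\otimes V)=\varprojlim_n\Hom_A(P_n,A\otimes V)
\]
is acyclic. Let $Y\in\mathcal N$ be semi-free and $f:Y\to A\otimes V$ a
closed map. By Zorn's lemma there is a maximal pair $(Y',h)$ consisting of
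a cell submodule $Y'\in\mathcal N$ and a null-homotopy $h$ of $f|_{Y'}$.
Suppose $Y'\neq Y$. Applying (ii) to $Y/Y'$ gives a nonzero $Z$ as above.
Its inverse image $Y''\subset Y$ is a cell submodule in $\mathcal N$. The
restriction $\Hom_A(Y'',A\otimes V)\to\Hom_A(Y',A\otimes V)$ is a
surjective quasi-isomorphism, so $h$ extends to a null-homotopy on $Y''$.
This contradicts maximality, and \eqref{local} follows.

Finally suppose that $H^*(I_n)$ is pro-zero. By induction on the number of
cells of $P_0$, the tower $\Ext_A^*(P_0,I_n)$ is pro-zero. By
\eqref{tower}, every composite $P_0\to P_n\to A[i]$ lifts to $I_n[i]$.
Hence all these composites vanish once $n$ is large. \qed

\begin{example}
\begin{enumerate}
\item Suppose $I^m=0$. A composite of $j$ $\omega$-null maps into a module
$Y$ lifts to $I^jY$, so it is zero for $j=m$. Hence all the conditions of
Theorems \ref{main} and \ref{derived} hold. These conditions are invariant
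under quasi-isomorphisms of augmented DGAs. So they hold for the de Rham
algebra of a connected manifold, which has a quasi-isomorphic subalgebra
with $\mathbf R$ in degree zero.
\item For $A=\kk[x]$ they all fail, as the null sequence
$A\xrightarrow{x}A\xrightarrow{x}\cdots$ shows.
\item Let $A=\kk[x_1,x_2,\dots]/(x_ix_j\ (i\neq j),\ x_i^{i+1})$. The ideal
$I$ is a direct sum of finite extensions of $\kk$, so $\omega Y=0$ implies
$Y=0$. Thus $D(A)\simeq D(B)$. But $x_n^n\neq0$ lies in the image of
$H^*(I_n)$, so this tower is not pro-zero.
\end{enumerate}
\end{example}

\section{A commutative example}

Descendability of $\epsilon$ means that $A$ lies in the thick subcategory
generated by the trivial modules. For commutative $A$ it implies both that
$H^*(I_n)$ is pro-zero and that $\mathcal N=0$; see \cite[\S2]{M}.

\begin{theorem}\label{example}
Over every field there is a graded commutative DGA $A=\kk\oplus A^{\geq2}$,
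of finite dimension in each degree, with the following properties.
\begin{enumerate}
\item The map $H^*(I_{n+2})\to H^*(I_n)$ is zero for all $n\geq1$.
\item Some module which is not acyclic has acyclic fiber.
\end{enumerate}
Thus $K\CA$ is homotopy equivalent to $\Bcom^\Pi$, and
$H^0K^b\CA\to D(B)$ is fully faithful. However, $D(A)\to D(B)$ is not an
equivalence, and $\epsilon$ is not descendable.
\end{theorem}

\subsection{Adams towers}
An \emph{Adams tower} is a tower $\cdots\to F^1\to F^0=A$ in $D(A)$ whose
maps are $\omega$-null and have trivial cones. The tower $(I_n)$ is one.
The next lemma is the usual comparison of Adams resolutions.

\begin{lemma}\label{compare}
Let $F$ and $G$ be Adams towers and $r\geq1$. Then $F^{n+r}\to F^n$ factors
through $G^{n+r}\to G^n$.
\end{lemma}

\begin{proof}
Write $\iota$ for the transition maps. An $\omega$-null map into $G^n$
lifts to $G^{n+1}$, and likewise for $F$. So the identity of $A$ extends
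inductively to maps of towers $\phi:F\to G$ and $\chi:G\to F$. Put
$e_n=1-\chi_n\phi_n$, so that $e_0=0$. If $e_n\iota=0$, then
$\iota e_{n+1}=0$. So $e_{n+1}$ factors through a trivial module, and
$e_{n+1}\iota=0$. Hence $e_n\iota=0$ for all $n$, and
$\iota^r=\chi_n\phi_n\iota^r=\chi_n\iota^r\phi_{n+r}$.
\end{proof}

We consider algebras $S=\bigoplus_{w\geq0}S_w$ with $S_0=\kk$, where $w$ is
a second grading called \emph{length}. In this paragraph differentials are
ignored. A module $Y$ is \emph{$a$-linear} if $\Tor^S_p(\kk,Y)$ is
concentrated in length $p+a$ for all $p$, and $S$ is \emph{Koszul} if $\kk$
is $0$-linear. We recall two standard facts about a graded commutative
Koszul algebra $S$; compare \cite[Chapter 2]{PP}.
\begin{enumerate}
\item[(K1)] The module $S_{\geq a}$ is $a$-linear. Indeed its $\Tor_p$ lies
in lengths $\geq p+a$, and the upper bound follows by induction from
$0\to S_{\geq a+1}\to S_{\geq a}\to S_a\to0$.
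\item[(K2)] If $Y$ is $1$-linear, the square-zero extension $S'=S\oplus Y$
is Koszul. Indeed, by the triangle $Y\Lo_S\kk\to S'\Lo_S\kk\to\kk$, the
space $\Tor_p^{S'}(\kk,\kk)$ is built from subquotients of
$\Tor_p^S(\kk,\kk)$ and of
$\Tor^{S'}_{p-1-i}(\kk,\kk)\otimes\Tor_i^S(Y,\kk)$ for $i\geq0$. These have
length $p$, by induction on $p$.
\end{enumerate}

\begin{definition}
A graded commutative DGA $S$ with a length grading is \emph{admissible} if
its underlying algebra is Koszul, $d(S_w)\subset S_{>w}$ for all $w$, and
$S_{\geq1}$ lies in cohomological degrees $\geq2$.
\end{definition}

\begin{lemma}\label{koszul}
If $A$ is admissible, then $(A_{\geq n})$ is an Adams tower.
\end{lemma}

\begin{proof}
The successive quotients are trivial. It remains to show that the
inclusions are $\omega$-null. The fiber of $A_{\geq n}$ is the bar complex
$\bigoplus_pI[1]^{\otimes p}\otimes A_{\geq n}$. Its differential $D$ is the
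sum of the inner differential and a part $b$ which lowers $p$ by one.
Define the \emph{excess} of a tensor to be its total length minus $p$. All
tensors have excess $\geq n$. Let $X$ be the span of those of excess $>n$.
It contains the image of $D$ and the bar complex of $A_{\geq n+1}$. By (K1),
the homology of $b$ is concentrated in excess $n$.

Let $z\in X$ be a homogeneous cycle, and $z_p$ its nonzero component with
least $p$. Then $bz_p=0$, so $z_p=bu$ for some $u$ with $p+1$ bar factors.
The cycle $z-Du$ lies in $X$, and all its components have more than $p$ bar
factors. Since $I[1]$ lies in positive degrees, the number of bar factors is
bounded by the degree of $z$. Repeating the process, we find that $z$ is a
boundary.
\end{proof}

\subsection{Construction of the algebra}
Let $\theta$ have degree $3$ and square zero. For a complex $X$ with a chain
map $\delta$ of degree $-2$, put
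\[
\Gamma(X)=X\oplus\theta X,\qquad
d_\Gamma x=dx+\theta\,\delta x,\qquad d_\Gamma(\theta x)=-\theta\,dx .
\]
This is a shifted cone of $\delta$. So $\Gamma$ preserves
quasi-isomorphisms, and if $\delta$ is injective, the projection
$\Gamma(X)\to\theta(X/\delta X)$ is a quasi-isomorphism.

Let $S$ be a finite dimensional admissible DGA. Let $\delta$ be a derivation
of degree $-2$ which commutes with $d$ and preserves each $S_{\geq w}$. We
enlarge the pair $(S,\delta)$ by means of a stretched Rees module.

Choose $\rho,\ell\geq1$ with $\delta^\rho=0$ and $S_{\geq\ell}=0$, and put
$m=\rho\ell$. Let $t$ be a variable of degree $-2$, and extend $d$ and
$\delta$ to $S[t,t^{-1}]$ linearly in $t$. For $n\geq0$ put
\[
\RR_n=\sum_{a\geq0}S_{\geq n+a}\,t^{-\rho a}\,\kk[t]
=\bigoplus_{i\in\ZZ}S_{\geq n+a(i)}\,t^i,
\qquad a(i)=\max\bigl(0,\lceil-i/\rho\rceil\bigr).
\]
This is a DG $S$-submodule of $S[t,t^{-1}]$, stable under $t$ and $\delta$.
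The operator $\nabla=\delta+t$ commutes with $d$ and $t$, and satisfies
$\nabla(xy)=\delta(x)y+x\nabla y$ for $x\in S$. Define DG $S$-modules with
operator $\nabla$ by
\[
Y_n=\Cone\bigl(t^m:\RR_n/S_{\geq n}[t]\to\RR_n/t^mS_{\geq n}[t]\bigr),
\qquad Y=Y_0 .
\]
The source of $t^m$ consists of the summands with $-m<i<0$, and the target
of those with $-m<i<m$. In both, give $xt^i$ with $x\in S_w$ the length
$w-a(i)+1$. Then $Y_n$ is the part of $Y$ of length $>n$.

\begin{lemma}\label{rees}
\begin{enumerate}
\item The module $Y$ is finite dimensional and $1$-linear, and its
differential strictly raises length.
\item The summand $St^0$ of the target is a direct summand of the complex
$Y$.
\item The map $\Gamma(Y_{n+1})\to\Gamma(Y_n)$, formed with $\nabla$, is zero
on cohomology for all $n\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Without its differential, $Y$ is a finite sum of shifted copies of modules
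$S_{\geq a}$, each regraded to begin in length one. So it is $1$-linear by
(K1). For $-m<i<0$ we have $a(i)\geq1$ and $a(i+m)=0$. Hence $t^m$ strictly
raises length, and so does $d$. This proves (1). The image of $t^m$ lies in
the summands with $0<i<m$, which proves (2).

For (3), put $\widetilde Y_n=\Cone(t^m:\RR_n\to\RR_n)$. The projection
$\widetilde Y_n\to Y_n$ is a quasi-isomorphism, since its kernel is the cone
of an isomorphism. The operator $\nabla$ is injective on $\RR_n$, as the
highest power of $t$ shows. So $\Gamma(Y_n)$ is quasi-isomorphic to
$\theta(\widetilde Y_n/\nabla\widetilde Y_n)$, naturally in $n$. By
definition $\RR_{n+1}\subset t^\rho\RR_n$. Moreover
\[
t^\rho=t^\rho-(-\delta)^\rho
=\nabla\sum_{j=0}^{\rho-1}t^{\rho-1-j}(-\delta)^j
\]
on $\RR_n$. Hence $\RR_{n+1}\subset\nabla\RR_n$, and the map
$\widetilde Y_{n+1}/\nabla\widetilde Y_{n+1}\to
\widetilde Y_n/\nabla\widetilde Y_n$ is zero.
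\end{proof}

For a large even integer $h$, form the square-zero extension
$S'=S\oplus Y[-h]$ with the derivation $\delta\oplus\nabla$. By Lemma
\ref{rees}(1) and (K2), this pair satisfies the same assumptions as
$(S,\delta)$. Starting from $S^{(0)}=\kk$, we obtain
\[
S^{(j+1)}=S^{(j)}\oplus Y^{(j)}[-h_j]\qquad(j\geq0),
\]
where we choose $h_j$ so that the new summand lies in degrees $\geq j+2$.
From now on put
\[
S=\bigcup_jS^{(j)},\qquad A=\Gamma(S)=S\oplus\theta S .
\]
Since $\delta$ is a derivation, $A$ is a graded commutative DGA. It has
finite dimension in each degree. The union $S$ is Koszul because $\Tor$
commutes with directed unions. Giving $\theta$ length one, we see from (K2)
that $A$ is admissible.

\subsection{Proof of Theorem \ref{example}}
For $n\geq1$ we have $S_{\geq n}=\bigoplus_jY^{(j)}_{n-1}[-h_j]$, compatibly
with $d$ and $\delta$. By Lemma \ref{rees}(3), the middle inclusion in
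\[
A_{\geq n+2}\subset\Gamma(S_{\geq n+1})\subset\Gamma(S_{\geq n})
\subset A_{\geq n}
\]
is zero on cohomology. Lemmas \ref{compare} and \ref{koszul} now give (1).

Let $y_j\in S^{(j+1)}$ be the cocycle $1\cdot t^0$ of the new summand. By
Lemma \ref{rees}(2), multiplication by $y_j$ identifies $S^{(j)}$, up to
shift, with a direct summand of the complex $S^{(j+1)}$, and hence of $S$.
By induction, $y_0y_1\cdots y_j\neq0$ in $H^*(S)$ for all $j$. So the
telescope $Z$ of
\[
S\xrightarrow{y_0}S[h_0]\xrightarrow{y_1}S[h_0+h_1]\to\cdots
\]
is not acyclic, while $\kk\Lo_SZ=0$.

Regard $Z$ as an $A$-module through $A\to A/\theta A=S$. Put
$\Lambda=A/\Gamma(S_{\geq1})=\kk\oplus\kk\theta$. The exact sequence
\[
\cdots\to A[-6]\xrightarrow{\theta}A[-3]\xrightarrow{\theta}A\to S\to0
\]
gives a semi-free resolution of $S$ over $A$. It shows that the right
$S$-linear map $\Lambda\Lo_AS\to\Lambda\otimes_AS=\kk$ is a
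quasi-isomorphism. Therefore
\[
\Lambda\Lo_AZ\simeq(\Lambda\Lo_AS)\Lo_SZ\simeq\kk\Lo_SZ=0 ,
\]
and $\omega Z\simeq\kk\Lo_\Lambda(\Lambda\Lo_AZ)=0$. This proves (2). The
last assertions follow from Theorems \ref{main} and \ref{derived} and
Proposition \ref{quotient}. \qed

\medskip
Ginsburg \cite{G} proved that, for a simply connected space of
Lusternik--Schnirelmann category at most $n$, the Milnor--Moore spectral
sequence has $d_r=0$ for $r>n$ and $E^{s,*}_\infty=0$ for $s>n$. These two
conditions together give no bound on the category.

\begin{corollary}
There is a simply connected rational space of finite type and infinite
Lusternik--Schnirelmann category whose rational Milnor--Moore spectral
sequence has $d_r=0$ for $r>2$ and $E_\infty^{s,*}=0$ for $s>2$.
\end{corollary}

\begin{proof}
Take $\kk=\mathbf Q$. Let $\mathcal M$ be the minimal Sullivan model of the
above $A$, and $X$ its realization. We use two results of \cite{FH}. From
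$E_2$ on, the Milnor--Moore spectral sequence of $X$ is that of the word
length filtration of $\mathcal M$. If $X$ has category at most $n$, then
$\mathcal M$ is a homotopy retract of $\mathcal M/\mathcal M_{>n}$.

In the second case every module with acyclic fiber would be acyclic. So the
category is infinite by Theorem \ref{example}(2). The algebra $\mathcal M$
is admissible for word length. By Theorem \ref{example}(1) and Lemmas
\ref{compare} and \ref{koszul}, the map
$H^*(\mathcal M_{\geq n+2})\to H^*(\mathcal M_{\geq n})$ is zero for all
$n\geq1$. In the exact couple of the filtration this gives $d_r=0$ for
$r\geq3$. The case $n=1$ gives $E^{s,*}_\infty=0$ for $s\geq3$.
\end{proof}

\begin{thebibliography}{FHT}

\bibitem[Ba]{Ba} H. Bass, \emph{Finitistic dimension and a homological
generalization of semi-primary rings}, Trans. Amer. Math. Soc. 95 (1960),
466--488.

\bibitem[BK]{BK} A. I. Bondal and M. M. Kapranov, \emph{Enhanced
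triangulated categories}, Math. USSR-Sb. 70 (1991), 93--107.

\bibitem[E]{E} I. Emmanouil, \emph{Mittag-Leffler condition and the
vanishing of $\varprojlim^1$}, Topology 35 (1996), 267--271.

\bibitem[FH]{FH} Y. F\'elix and S. Halperin, \emph{Rational L.-S. category
and its applications}, Trans. Amer. Math. Soc. 273 (1982), 1--37.

\bibitem[FHT]{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{L.S.
cat\'egorie et suite spectrale de Milnor--Moore (une nuit dans le train)},
Bull. Soc. Math. France 111 (1983), 89--96.

\bibitem[G]{G} M. Ginsburg, \emph{On the Lusternik--Schnirelmann category},
Ann. of Math. 77 (1963), 538--551.

\bibitem[L]{L} K. Lef\`evre-Hasegawa, \emph{Sur les
$A_\infty$-cat\'egories}, thesis, Universit\'e Paris 7, 2003.

\bibitem[M]{M} A. Mathew, \emph{Examples of descent up to nilpotence},
arXiv:1701.01528.

\bibitem[N]{N} A. Neeman, \emph{Triangulated categories}, Ann. of Math.
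Studies 148, Princeton Univ. Press, 2001.

\bibitem[PP]{PP} A. Polishchuk and L. Positselski, \emph{Quadratic
algebras}, Univ. Lecture Series 37, Amer. Math. Soc., 2005.

\bibitem[Po]{Po} L. Positselski, \emph{Two kinds of derived categories,
Koszul duality, and comodule-contramodule correspondence}, Mem. Amer. Math.
Soc. 212 (2011), no. 996.

\bibitem[Pr1]{Pr1} J. P. Pridham, \emph{Tannaka duality for enhanced
triangulated categories I: reconstruction}, arXiv:1812.10822.

\bibitem[Pr2]{Pr2} J. P. Pridham, \emph{Tannaka duality for enhanced
triangulated categories II: $t$-structures and homotopy types},
arXiv:1309.0637.

\bibitem[T]{T} T. Terasoma, \emph{DG-category and simplicial bar complex},
Mosc. Math. J. 10 (2010), 231--267; numbering as in arXiv:0905.0096.

\end{thebibliography}

\end{document}
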